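\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{AlgDef}{Algorithm}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{U}}
\newcommand{\Proj}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Explicit periodic approximation]{On the explicit periodic approximation of volume-preserving maps and their Koopman operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
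By a theorem of Lax, a volume-preserving map of the $m$-torus can be approximated by a permutation of the $n^m$ cells of a grid. Such a permutation is an exactly reversible finite-precision model of the map, and it yields a unitary discretization of the Koopman operator. Formulas for it are known for maps of a special form, such as compositions of shears. In general it is found by solving a matching problem on the whole grid. It is shown here that no global computation is necessary. For every volume-preserving diffeomorphism of class $C^5$ and every power of two $n$, a permutation with the optimal error $O(1/n)$ is constructed whose value at any given cell is obtained from $O(1)$ approximate evaluations of the map, $O(\log n)$ arithmetic operations and $O(\log n)$ bits of memory, with no preprocessing. Some of these evaluations take place far from the cell. This is proved to be unavoidable: a rule that sees the map only in a ball of radius $1/10$ has an error that does not tend to zero. As consequences, the smoothed spectral projections and densities of the discretized Koopman operator are computable in time polynomial in the resolution and the accuracy, and every smooth divergence-free vector field has bit-reversible integrators of all orders.
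\end{abstract}

\maketitle

\section{Introduction}

The spectral decomposition of the Koopman operator separates the almost periodic part of a measure-preserving system from the rest. Govindarajan, Mohr, Chandrasekaran and Mezi\'c \cite{GMCM} proposed to compute it by replacing the map with a \emph{periodic approximation}, that is, with a permutation of the cells of a fine partition. The notion goes back to Halmos \cite{Halmos}, Katok and Stepin \cite{KS}, and Lax \cite{Lax}. The resulting operator is unitary, positive and multiplicative, like the Koopman operator itself, and it is proved in \cite{GMCM} that its spectral measures and projectors converge weakly. Other convergent methods work from trajectory data \cite{KPM,CT}, and several recent ones are designed to retain unitarity or multiplicativity \cite{Colbrook,BC}.

The same permutations are known in computational physics as \emph{lattice maps} \cite{Rannou,Scovel,ET}. They can be iterated forward and backward in integer arithmetic without any loss of information. This is the basis of bit-reversible integrators \cite{LV,RT}, and a similar requirement arises in lossless compression \cite{iVPF}. Ordinary rounding does not produce them. Where a map has derivative
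$$ \begin{bmatrix} 2 & 0\\ 0 & 1/2\end{bmatrix}, $$
rounding merges cells in pairs, however fine the grid may be. We refer to \cite{Guiheneuf} for a study of this loss of injectivity.

Two kinds of construction have been available. If the map is given as a composition of shears, one rounds each shear separately and obtains a formula \cite{Rannou,ET}. For a general map one follows Lax and applies Hall's marriage theorem to a bipartite graph on the cells \cite{DKP,KM}. On a grid with $n^m$ cells the matching is computed in \cite{GMCM} with $O(n^{3m/2})$ operations. Almost-linear flow algorithms \cite{CKL} lower this to $n^{m+o(1)}$, but the whole grid must still be processed before a single value is known. The cost is therefore exponential in the number of bits of precision. McLachlan \cite{McL}, who needed a new permutation at every time step of a fluid computation, found the search too expensive, and the authors of \cite{GMCM} point out that a formula would be preferable to a stored table. The question is whether a general volume-preserving map can be rounded bijectively, one point at a time, as a shear can.

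\subsection{Contributions}
We answer this question affirmatively for all maps of class $C^5$ (Theorem~\ref{thm:main}). The permutation has error $O(1/n)$, and each of its values costs a bounded number of evaluations of the map. Up to a constant factor, bijective rounding thus needs no more evaluations than ordinary rounding. The map is treated as a black box, and the subroutine that evaluates it need not preserve volume. To our knowledge, no earlier construction for general maps has a cost per value that is polylogarithmic in $n$.

We also prove that the natural approach to the question cannot succeed. No rule that inspects the map only near the given cell produces permutations that converge to it, whatever its computing power (Theorem~\ref{thm:nolocal}). The construction must therefore look at distant points, although a bounded number of them is enough.

Several ingredients come from elsewhere. Our model of computation is that of local computation algorithms \cite{RTVX}. The passage from a bounded integer flow to a bijection, by exchanging points between blocks, is the one used by Marks and Unger \cite{MU} in Borel circle squaring. Lemma~\ref{lem:refine} is an integer version of divergence-free mesh refinement \cite{Balsara}. The calculus of Section~\ref{sec:calculus} is the cubical cup product, written as in \cite{DM}. The routing of wires on reserved tracks is familiar from circuit layout \cite{Thompson}, and the conserved flux in Section~\ref{sec:nolocal} is analogous to the index of a reversible cellular automaton \cite{GNVW}. The main new step is the self-similar cancellation of rounding defects in Lemma~\ref{lem:cancel}.

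\subsection{Paper outline}
The paper has two parts. In the first, Section~\ref{sec:problem} fixes the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:flows} and~\ref{sec:periodic} construct the permutation, Section~\ref{sec:nolocal} rules out local constructions, and Section~\ref{sec:spectral} estimates the spectral error. In the second part, Section~\ref{sec:method} describes the resulting numerical method and Section~\ref{sec:examples} treats flows and reversible circuits. Open questions are collected in Section~\ref{sec:conclusions}.

\part{Theory: An explicit periodic approximation of every smooth volume-preserving map}

\section{Problem formulation}\label{sec:problem}

Let $\T^m=\R^m/\Z^m$ with $m\ge2$. We write $|\cdot|$ for the maximum norm, $d$ for the induced metric on $\T^m$, and $\rnd{\cdot}$ for the nearest integer, with ties rounded up. Let $\mathcal{T}_K$ be the set of $C^5$ diffeomorphisms of $\T^m$ that preserve Lebesgue measure and whose partial derivatives of orders $1$ to $5$ are bounded by $K$. Unless stated otherwise, constants $C$ and the constants implied by $O(\cdot)$ depend only on $m$ and $K$. Since $|\det DT|=1$, there is such a constant $\Lambda\ge2$ that is a Lipschitz constant for both $T$ and $T^{-1}$.

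Throughout, $n\ge4$ is a power of two. The cells of the grid are
$$ p_x=\tfrac1n\left(x+[0,1)^m\right),\qquad x\in\Z_n^m=(\Z/n\Z)^m. $$
A periodic approximation is a permutation $\sigma_n$ of $\Z_n^m$ for which $\sigma_n(x)/n$ is close to $T(x/n)$.

The map is accessed as follows. Fix a lift $\tilde T:\R^m\to\R^m$ with $|\tilde T(0)|\le1$. A \emph{table} for $T$ is any family of vectors $\hat T(x)$, each with $O(\log n)$ binary digits, such that
$$ |\hat T(x)-\tilde T(x/n)|\le n^{-5},\qquad x\in\{0,\dots,n\}^m. $$
The table is not stored. It stands for any deterministic subroutine of this accuracy, and a call to the subroutine is a \emph{probe}.

We call a family of quantities \emph{explicit} if one deterministic algorithm, depending only on $m$ and $K$, computes any member of the family from $n$ and the index of that member using:
\begin{enumerate}[(i)]
\item $O(1)$ probes;
\item $O(\log n)$ arithmetic operations on integers of $O(\log n)$ bits;
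\item $O(\log n)$ bits of memory.
\end{enumerate}
Nothing is retained from one call to the next. A quantity obtained from $O(1)$ explicit quantities by $O(1)$ arithmetic operations is again explicit.

The Koopman operator on $L^2(\T^m)$ is $\K g=g\circ T$. Identify functions on $\Z_n^m$ with functions that are constant on cells. The discretization of \cite{GMCM} is then the permutation operator $\K_ng=g\circ\sigma_n$. For a test function $\varphi(\theta)=\sum_lc_le^{il\theta}$ with $\|c\|_1=\sum_l|c_l|<\infty$, the smoothed spectral projectors are
\begin{equation}\label{eq:proj}
\Proj_\varphi=\sum_{l\in\Z}c_l\,\K^l,\qquad \Proj_{n,\varphi}=\sum_{l\in\Z}c_l\,\K_n^l .
\end{equation}

\section{The proposed discretization}\label{sec:main}

\subsection{Main results}

\begin{theorem}[Explicit periodic approximation]\label{thm:main}
For every $T\in\mathcal{T}_K$, every $n$ and every table for $T$, there is a permutation $\sigma_n$ of $\Z_n^m$ with the following properties.
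\begin{enumerate}[(i)]
\item $d\big(\sigma_n(x)/n,\,T(x/n)\big)\le C/n$ for all $x$.
\item The values $\sigma_n(x)$ are explicit.
\item The value $\sigma_n^{-1}(y)$ is computable at the same cost if $T^{-1}(y/n)$ is supplied to accuracy $1/n$. If it is not supplied, $O(\log n)$ probes suffice, and the other costs remain the same.
\end{enumerate}
\end{theorem}

The error, the number of probes in (ii) and the memory are optimal up to constants. Indeed, a translation by half a cell forces an error of $1/(2n)$, some probe is necessary, and $x$ itself occupies $m\log_2n$ bits. The proof is completed at the end of Section~\ref{sec:periodic}.

Call an assignment $T\mapsto\sigma_T$ of permutations of $\Z_n^m$ a \emph{local rule} if $\sigma_T(x)$ depends only on $x$ and on the restriction of $T$ to the ball of radius $1/10$ about $x/n$. The usual formula for a shear is local in this sense.

\begin{theorem}[Nonexistence of local rules]\label{thm:nolocal}
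Let $\mathcal N$ be any $C^\infty$ neighborhood of the identity in the group of smooth volume-preserving diffeomorphisms of $\T^m$. There are $c>0$ and $n_0$, depending on $\mathcal N$, such that for $n\ge n_0$ every local rule on $\mathcal N$ satisfies
$$ \sup_{T\in\mathcal N}\ \max_x\ d\big(\sigma_T(x)/n,\,T(x/n)\big)\ge c. $$
\end{theorem}

\subsection{A reduction}\label{sec:reduction}
There is a matrix $A\in GL_m(\Z)$ with $\tilde T(\xi+e)=\tilde T(\xi)+Ae$ for $e\in\Z^m$. Its columns $\tilde T(e_k)-\tilde T(0)$ are found with $m+1$ probes, and the entries of $A$ and $A^{-1}$ are $O(1)$. Since $A$ permutes $\Z_n^m$, it suffices to prove Theorem~\ref{thm:main} for $A^{-1}T$ and then to compose with $A$. Hence, in Sections~\ref{sec:flows} and~\ref{sec:periodic}, we assume that
$$ \tilde T(\xi)=\xi+u(\xi),\qquad u \text{ is $\Z^m$-periodic},\qquad \|u\|_{C^5}\le C. $$
The map now has degree one, so $\det D\tilde T=1$. Probes give the values of an $n$-periodic function $\hat u$ on $\Z^m$ with $|\hat u(x)-u(x/n)|\le Cn^{-5}$.

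\subsection{Overview}
Preservation of volume can be expressed as a linear conservation law. Define a periodic vector field $v$ by
\begin{equation}\label{eq:v}
\sum_{k=1}^m(-1)^{k-1}u_k\,\dd\xi_1\wedge\dots\wedge\dd\xi_{k-1}\wedge\dd\tilde T_{k+1}\wedge\dots\wedge\dd\tilde T_m
=\sum_{i=1}^m(-1)^{i-1}v_i\bigwedge_{l\ne i}\dd\xi_l .
\end{equation}
The components of $v$ are fixed polynomials in $u$ and $Du$. Since $\dd u_k=\dd\tilde T_k-\dd\xi_k$, the exterior derivative of the left side telescopes, and we obtain
$$ \dv v=\det D\tilde T-1=0. $$
We first round $nv$ to an integer flow on the grid whose divergence is exactly zero. All distant probes occur in this step. We then use that flow to repair the collisions of ordinary rounding.

\section{Integer flows}\label{sec:flows}

A \emph{flow} on $\Z^m$ is a family of functions $w=(w_1,\dots,w_m)$, where $w_i(x)$ is the amount sent from $x-e_i$ to $x$. Its divergence is the net outflow
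$$ \dv w(x)=\sum_i\big(w_i(x+e_i)-w_i(x)\big). $$
We identify $n$-periodic flows with flows on $\Z_n^m$. The \emph{staircase} from $x$ to $x'$ is the lattice path that adjusts the first coordinate, then the second, and so on. Sending an amount $t$ along it gives a flow with divergence $t(\one_x-\one_{x'})$.

\begin{proposition}\label{prop:flow}
There is an explicit $n$-periodic integer flow $f$ such that
$$ \dv f=0,\qquad |f_i(x)-nv_i(x/n)|\le C\quad\text{for all $i$ and $x$.} $$
\end{proposition}

The proof takes three lemmas. We first explain the difficulty.

\subsection{An illuminating example}\label{sec:example}
Let $m=2$, and suppose that $v=\bar v+(\partial_2\psi,-\partial_1\psi)$ for a known constant vector $\bar v$ and a known periodic function $\psi$. With $\Psi(x)=\rnd{n^2\psi(x/n)}$, the flow
$$ f(x)=\rnd{n\bar v}+\big(\Psi(x+e_2)-\Psi(x),\ \Psi(x)-\Psi(x+e_1)\big) $$
is integral, divergence-free and within $O(1)$ of $nv$. However, $\psi$ is an integral of $v$ along a long path, and it is needed to accuracy $n^{-2}$. A bounded number of probes does not provide this.

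What a few probes do provide is the flux through the sides of a small square. After rounding, the four fluxes may fail to balance by a bounded integer, which we call a \emph{defect}. The defects sum to zero over the torus, but a single call has no time to find out which of them cancels which.

Our construction does not find out. Up to a bounded flow, the defects belonging to one grid are $B^m$ times those belonging to a grid whose side is $B$ times shorter. The larger grid is tiled by exactly $B^m$ copies of the smaller one. We therefore ship the defects in equal shares to these tiles, and treat each tile in the same way. Smoothness makes the defects sparse enough for all shipments to fit on the grid together.

\subsection{Estimates of the flux}
Put
$$ R=2^{m(m+1)},\qquad G=2^{3(m+1)},\qquad B=RG,\qquad\text{so that}\quad B^m=R^{m+3}. $$
Let $J\ge0$ be the largest integer with $nB^{-J}\ge4$. For $0\le j\le J$, set
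$$ s_j=nB^{j-J},\qquad M_j=R^j,\qquad \ell_j=s_j/M_j=s_0G^j. $$
These are powers of two, with $4\le s_0<4B$ and $s_J=n$. The \emph{cubes of level $j$} are the sets $(z+[0,1)^m)/M_j\subset\T^m$ with $z\in\{0,\dots,M_j-1\}^m$. We refer to a cube by its index $z$.

A \emph{face} is an axis-parallel $(m-1)$-dimensional box with vertices in $n^{-1}\Z^m$. If a face $F$ is normal to $e_i$, its flux is $V(F)=\int_Fv_i$. Because $\dv v=0$, the net outflow of $V$ from any box is zero.

\begin{lemma}\label{lem:estimate}
For each $j$ and each face $F$ contained in a closed cube of level $j$, there is an explicit integer $E_j(F)$ with
$$ |E_j(F)-s_j^mV(F)|\le C. $$
The probes used depend only on the cube of level $j$ that contains the center of $F$. Given these probes, $E_j(F)$ takes $O(1)$ arithmetic operations.
\end{lemma}

\begin{proof}
Write $M=M_j$ and let $z$ be the cube containing the center of $F$. Its closure contains $F$. Let $I$ be the polynomial of degree at most four in each variable that interpolates the probed values of $u$ at the points
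$$ \frac zM+\frac1{4M}\{0,\dots,4\}^m. $$
These are grid points, since $4M$ divides $n$.

On the cube, $u$ differs from its Taylor polynomial of degree four by $O(M^{-5})$, and the gradients differ by $O(M^{-4})$. Interpolation reproduces the Taylor polynomial. By rescaling to the unit cube, the interpolant of data of size $\epsilon$ is $O(\epsilon)$ and has gradient $O(M\epsilon)$. Since $n^{-5}\le M^{-5}$, it follows that $I-u$ and $DI-Du$ are $O(M^{-4})$ on the cube.

Let $v^I$ be the polynomial field obtained from \eqref{eq:v} with $I$ in place of $u$. Then $v^I-v=O(M^{-4})$. Define $E_j(F)=\rnd{s_j^m\int_Fv^I_i}$, where $e_i$ is normal to $F$. The area of $F$ is at most $M^{1-m}$, so the error is at most
$$ \tfrac12+Cs_j^mM^{-(m+3)}=\tfrac12+Cs_0^m=O(1). $$
The integral is that of a polynomial of bounded degree over a dyadic box, and is evaluated exactly with rational numbers of $O(\log n)$ bits.
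\end{proof}

Define the \emph{defect} $\delta_j(z)$ to be the net outflow of $E_j$ through the $2m$ faces of the cube $z$ of level $j$. The defects are explicit integers, and
\begin{equation}\label{eq:defects}
|\delta_j(z)|\le C,\qquad \delta_0=0.
\end{equation}
The bound follows from Lemma~\ref{lem:estimate}. The equality holds because opposite faces of the single cube of level $0$ coincide in $\T^m$.

\subsection{Cancellation of the defects}
By Bertrand's postulate, we may fix primes $q_k\in(2^{2m+1+k},2^{2m+2+k})$ for $k=1,\dots,m$. They are distinct and satisfy
\begin{equation}\label{eq:primes}
2q_k\le G,\qquad q_k^{\,m-1}\ge R.
\end{equation}

A \emph{tile of level $j$} is a set $c+\{0,\dots,s_j-1\}^m$ contained in $\{0,\dots,n-1\}^m$, with $c\in s_j\Z^m$. We refer to it by its corner $c$. A \emph{node} is a triple $(j,c,z)$ consisting of a level, a tile of that level and a cube of that level. Write $\Sigma(z)=z_1+\dots+z_m$. We place the node at the lattice point with coordinates
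\begin{equation}\label{eq:position}
P(j,c,z)_k=c_k+\ell_jz_k+2^j\Big(2\big(\Sigma(z)\bmod q_k^{\,j}\big)+1\Big).
\end{equation}
By \eqref{eq:primes}, the last term is smaller than $2G^j\le\ell_j$. Moreover, $2^{j+1}$ divides $\ell_j$, and $\ell_j$ divides $c_k$. We record three consequences.
\begin{enumerate}[(P1)]
\item The point $P(j,c,z)$ lies in the tile $c$. The cell with index $P(z):=P(J,0,z)$ lies in the cube $z$ of level $J$.
\item Every coordinate of $P(j,c,z)$ is an odd multiple of $2^j$.
\item Given $j$, the $k$-th coordinate determines $z_k$ and $\Sigma(z)\bmod q_k^{\,j}$, by division with remainder.
\end{enumerate}

\begin{lemma}\label{lem:cancel}
There is an explicit integer flow $\lambda$ on $\Z_n^m$ with
$$ |\lambda|\le C,\qquad \dv\lambda=\sum_z\delta_J(z)\one_{P(z)}. $$
\end{lemma}

\begin{proof}
We build a flow on an abstract network, draw the network on the grid, and show that only boundedly many arcs pass through any grid edge.

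\emph{The network.} Let $j\ge1$. For a face $F$ of a cube of level $j-1$, put
$$ h_j(F)=\sum_{F'\subset F}E_j(F')-B^mE_{j-1}(F), $$
where the sum runs over the $R^{m-1}$ faces of cubes of level $j$ that make up $F$. Since $s_j=Bs_{j-1}$, Lemma~\ref{lem:estimate} shows that $h_j$ is explicit and $O(1)$. Summing the defects inside a cube $z'$ of level $j-1$ gives
\begin{equation}\label{eq:scaling}
\sum_{z:\ \lfloor z/R\rfloor=z'}\delta_j(z)=\dv h_j(z')+B^m\delta_{j-1}(z'),
\end{equation}
where $\dv h_j(z')$ is the net outflow of $h_j$ from $z'$.

For every tile $c$ of level $j\ge1$, introduce the following arcs.
\begin{enumerate}[(a)]
\item From $(j,c,z)$ to $(j,c,R\lfloor z/R\rfloor)$, carrying $\delta_j(z)$.
\item From $(j,c,Rz')$ to $(j,c,Rz'+Re_l\bmod M_j)$, for $l=1,\dots,m$, carrying $h_j(F)$. Here $F$ is the upper face of the cube $z'$ in the direction $e_l$.
\item From $(j,c,Rz')$ to $(j-1,c',z')$, for each of the $B^m$ tiles $c'$ of level $j-1$ inside $c$, carrying $\delta_{j-1}(z')$.
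\end{enumerate}
The net outflow of these arcs at the node $(j,c,z)$ is $\delta_j(z)$. This is clear if $z\notin R\Z^m$. If $z=Rz'$, the arcs (a) contribute $\delta_j(z)$ minus the left side of \eqref{eq:scaling}, and the arcs (b) and (c) contribute its right side.

Each node $(j,c,z)$ with $j<J$ also receives exactly one arc (c) from level $j+1$, and that arc carries $\delta_j(z)$. Nodes of level $0$ have no other arcs, and $\delta_0=0$. Hence the total net outflow is $\delta_J(z)$ at $(J,0,z)$ and zero at all other nodes.

\emph{The drawing.} For each arc, send the amount it carries along the staircase from the position of its tail to the position of its head. Let $\lambda$ be the sum of these flows. It is integral and has the required divergence. All amounts are explicit and $O(1)$. It remains to show that $O(1)$ arcs use any given edge, and that they can be listed within the allowed cost.

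\emph{The arcs through an edge.} Consider the edge from $x$ to $x+e_i$, and an arc with tail $(j,c,z)$ whose staircase uses it. For $k<i$, the coordinate $x_k$ equals that of the head. For $k>i$, it equals that of the tail. Since $m\ge2$, there is some $k\ne i$, and by (P2) the value $x_k$ leaves at most two possibilities for $j$. By (P1) the staircase stays inside the tile $c$, so $j$ and $x$ determine $c$.

Next we guess the type of the arc. For (a) and (b), the head has cube index $z+t$, where $t$ is one of the $R^m$ vectors in $-\{0,\dots,R-1\}^m$ or one of the $2m$ vectors $Re_l$ and $(R-M_j)e_l$. We guess $t$ as well. For (c), we guess the tile $c'$. There are $O(1)$ guesses in all.

Fix a guess and let $k\ne i$. By (P3), the value $x_k$ determines the $k$-th coordinate and the coordinate sum modulo $q_k^{\,j-1}$ of the cube index of either the tail or the head. The latter index is $z+t$ or $z/R$. In every case, $x_k$ therefore determines $z_k$ and $\Sigma(z)\bmod q_k^{\,j-1}$. By the Chinese remainder theorem and \eqref{eq:primes}, we obtain $\Sigma(z)$, and hence $z_i$, modulo
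$$ \prod_{k\ne i}q_k^{\,j-1}\ge R^{\,j-1}. $$
Since $0\le z_i<R^j$, at most $R$ values of $z_i$ remain.

We have listed $O(1)$ candidate arcs, with no probes and with $O(\log n)$ arithmetic operations. Each candidate is tested by computing its endpoints from \eqref{eq:position}. Adding the signed amounts of the distinct arcs that pass the test gives the value of $\lambda$ on the edge.
\end{proof}

\subsection{Refinement to the grid}

\begin{lemma}\label{lem:refine}
There is an explicit integer flow $f'$ on $\Z_n^m$ with
$$ |f'_i(x)-nv_i(x/n)|\le C,\qquad \dv f'=\sum_z\delta_J(z)\one_{P(z)}. $$
\end{lemma}

\begin{proof}
We start from the cubes of level $J$ and halve all boxes repeatedly, taking the directions $1,\dots,m$ in cyclic order, until the boxes are cells. At each stage we assign an integer $f'(F)$ to every face of the current boxes. We maintain the following invariant: the net outflow of a box is $\delta_J(z)$ if it contains the cell $P(z)$, and is zero if it contains no such cell. Initially $f'=E_J$, and the invariant holds by (P1).

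Consider a halving in direction $i$. Faces normal to $e_i$ keep their values. Every other face $F$ splits into a lower half $F_0$ and an upper half $F_1$, and we set
\begin{equation}\label{eq:split}
f'(F_0)=\Big\lfloor\tfrac12\big(f'(F)+E_J(F_0)-E_J(F_1)\big)\Big\rfloor,\qquad f'(F_1)=f'(F)-f'(F_0).
\end{equation}
This depends only on $F$, so the two boxes sharing $F$ agree on it. The new face in the middle of a box receives the unique integer that gives the lower half its prescribed outflow. The upper half then has its prescribed outflow too.

Let $\epsilon(F)=f'(F)-n^mV(F)$, which is $O(1)$ initially. By \eqref{eq:split} and Lemma~\ref{lem:estimate}, both halves of a split face have error $\epsilon(F)/2+O(1)$. Let $\epsilon_k^\pm$ be the errors on the upper and lower faces of a box in direction $k$, and let $\epsilon^0$ be the error on its new middle face. The invariant for the box and for its lower half, together with \eqref{eq:defects}, gives
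$$ \sum_k(\epsilon_k^+-\epsilon_k^-)=O(1),\qquad \epsilon^0-\epsilon_i^-+\tfrac12\sum_{k\ne i}(\epsilon_k^+-\epsilon_k^-)=O(1). $$
Hence $\epsilon^0=(\epsilon_i^++\epsilon_i^-)/2+O(1)$. None of these $O(1)$ terms depends on the size of the errors.

Thus a halving in direction $i$ increases the largest error on faces normal to $e_i$ by at most $O(1)$. In each other direction it halves the largest error, up to $O(1)$. A round of $m$ halvings therefore turns a bound $e$ on all errors into $2^{1-m}e+O(1)$. Since $m\ge2$, the errors stay bounded.

At the end, let $f_i'(x)$ be the value on the lower face $F$ of $p_x$ in direction $i$. Since $v$ is Lipschitz, $n^mV(F)=nv_i(x/n)+O(1)$, which proves the estimate. To compute $f'_i(x)$, follow the $O(\log n)$ nested boxes that contain $p_x$, keeping only the $2m$ values on the faces of the current box. If $p_x$ lies in the cube $z$ of level $J$, then all faces encountered have their centers in the cubes $z,z+e_1,\dots,z+e_m$. By Lemma~\ref{lem:estimate}, the whole computation uses $O(1)$ probes.
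\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Take $f=f'-\lambda$.
\end{proof}

\section{Periodic approximations}\label{sec:periodic}

We now work on $\Z^m$. Define the scaled map and its ordinary rounding by
$$ X(x)=x+n\hat u(x),\qquad Y(x)=x+\rnd{n\hat u(x)}. $$
Both commute with translations by $n\Z^m$. They have increments $O(1)$ along edges, and they are within $O(1)$ of $n\tilde T(x/n)$.

\subsection{The discrete Jacobian}\label{sec:calculus}
A discrete $k$-form is a sum of terms $g\,\theta_{i_1}\cdots\theta_{i_k}$, where $g$ is a function on $\Z^m$. Forms are multiplied associatively according to the rules
$$ \theta_i\theta_l=-\theta_l\theta_i,\qquad \theta_i\,g=g(\cdot+e_i)\,\theta_i. $$
With $\Theta=\sum_i\theta_i$, the differential of a $k$-form is $\dd\omega=\Theta\omega-(-1)^k\omega\Theta$. Since $\Theta^2=0$, we have $\dd^2=0$. The definition also gives the exact Leibniz rule
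$$ \dd(\omega\omega')=(\dd\omega)\,\omega'+(-1)^k\omega\,\dd\omega'. $$
For functions, $\dd g=\sum_i(g(\cdot+e_i)-g)\theta_i$, and in particular $\dd x_i=\theta_i$. We identify a flow $w$ with the form $\sum_i(-1)^{i-1}w_i\prod_{l\ne i}\theta_l$, the product being in increasing order. Then $\dd w=(\dv w)\,\theta_1\cdots\theta_m$.

\begin{lemma}\label{lem:jacobian}
There is an explicit $n$-periodic integer flow $w$ with
$$ |w|\le C,\qquad \dd Y_1\cdots\dd Y_m=(1+\dv w)\,\theta_1\cdots\theta_m. $$
\end{lemma}

\begin{proof}
For $Z=X$ or $Z=Y$, consider the $n$-periodic analogue of \eqref{eq:v}:
$$ \omega[Z]=\sum_{k=1}^m(-1)^{k-1}\theta_1\cdots\theta_{k-1}\,(Z_k-x_k)\,\dd Z_{k+1}\cdots\dd Z_m. $$
By the Leibniz rule and telescoping,
\begin{equation}\label{eq:telescope}
\dd\omega[Z]=\dd Z_1\cdots\dd Z_m-\theta_1\cdots\theta_m.
\end{equation}

At every point of $x+\{0,1\}^m$, the function $X_k-x_k$ equals $nu_k(x/n)+O(1)$, and the coefficient of $\theta_i$ in $\dd X_l$ equals $\partial_i\tilde T_l(x/n)+O(1/n)$. Comparison with \eqref{eq:v} shows that the flow $\omega[X]$ equals $nv(x/n)+O(1)$. By Proposition~\ref{prop:flow},
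\begin{equation}\label{eq:omegaX}
\omega[X]=f+O(1).
\end{equation}

Put $\eta=Y-X$, so that $|\eta|\le1/2$. Exchanging the factors one at a time, we find
\begin{multline*}
\omega[Y]-\omega[X]=\sum_k(-1)^{k-1}\theta_1\cdots\theta_{k-1}\Big(\eta_k\,\dd Y_{k+1}\cdots\dd Y_m\\
+\sum_{l>k}(X_k-x_k)\,\dd X_{k+1}\cdots\dd X_{l-1}\,\dd\eta_l\,\dd Y_{l+1}\cdots\dd Y_m\Big).
\end{multline*}
The terms containing $\eta_k$ are $O(1)$. The others may be of size $n$, but they are exact up to $O(1)$. Indeed, define the $n$-periodic $(m-2)$-form
$$ \zeta=\sum_{k<l}(-1)^{k+l-1}\theta_1\cdots\theta_{k-1}(X_k-x_k)\,\dd X_{k+1}\cdots\dd X_{l-1}\;\eta_l\;\dd Y_{l+1}\cdots\dd Y_m. $$
In $\dd\zeta$, the terms where $\dd$ falls on $\eta_l$ acquire the sign $(-1)^{l-2}$ and reproduce the large terms above. The terms where $\dd$ falls on $X_k-x_k$ are $O(1)$. Hence
\begin{equation}\label{eq:omegaY}
\omega[Y]=\omega[X]+\dd\zeta+O(1).
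\end{equation}

Round the coefficients of $\zeta$ and set
$$ w=\omega[Y]-f-\dd\rnd{\zeta}. $$
This flow is integral and $n$-periodic. It is bounded by \eqref{eq:omegaX} and \eqref{eq:omegaY}. Since $\dd f=0$, the asserted identity follows from \eqref{eq:telescope}. Finally, $w(x)$ depends only on $f(x)$ and on the values of $\hat u$ within bounded distance of $x$, so it is explicit.
\end{proof}

\subsection{A signed transport plan}
For integers $t$ and $r$, let $H_t(r)=1$ if $r>t$ and $H_t(r)=0$ otherwise. Define integers $a(x,y)$, for $x,y\in\Z^m$, by
$$ \dd H_{y_1}(Y_1)\cdots\dd H_{y_m}(Y_m)=a(\cdot,y)\,\theta_1\cdots\theta_m. $$
One may think of $a(x,y)$ as the signed number of times that the rounded image of the cell $x$ covers the cell $y$. These numbers are explicit, and they are unchanged when $x$ and $y$ are translated by the same element of $n\Z^m$.

\begin{lemma}\label{lem:plan}
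We have $|a(x,y)|\le m!$, and $a(x,y)=0$ unless $|y-Y(x)|\le C$. Moreover,
$$ \sum_ya(x,y)=1+\dv w(x),\qquad \sum_xa(x,y)=1. $$
\end{lemma}

\begin{proof}
The coefficient of $\dd H_t(Y_k)$ on an edge is $0$ or $\pm1$, and it vanishes unless $t$ lies between the values of $Y_k$ at the two endpoints. This gives the first two claims. Since $\sum_t\dd H_t(Y_k)=\dd Y_k$, the first sum is evaluated by Lemma~\ref{lem:jacobian}.

For the second sum, fix $y$ and replace $Y_k$ by $x_k$ for $k=1,\dots,m$ in turn. Up to sign, the $k$-th replacement changes the product by the differential of
$$ \dd H_{y_1}(x_1)\cdots\dd H_{y_{k-1}}(x_{k-1})\,\big(H_{y_k}(Y_k)-H_{y_k}(x_k)\big)\,\dd H_{y_{k+1}}(Y_{k+1})\cdots\dd H_{y_m}(Y_m). $$
Since $|Y(x)-x|=O(n)$, the $l$-th factor here vanishes unless $|x_l-y_l|=O(n)$. The displayed form is thus a finitely supported flow, and its divergence sums to zero over $\Z^m$. So the replacements do not change the sum. After the last one, the product is $\one_y\,\theta_1\cdots\theta_m$, whose sum is $1$.
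\end{proof}

\subsection{From the plan to a permutation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We regard each $y\in\Z^m$ as a token. Our aim is to hand out the tokens so that every site $x$ receives exactly one, lying close to $Y(x)$.

\emph{Initial placement.} Place the token $y$ at the lexicographically least site $\kappa(y)$ for which $a(\kappa(y),y)\ne0$. Such a site exists by Lemma~\ref{lem:plan}. Since $\tilde T^{-1}$ is Lipschitz, all sites $x$ with $a(x,y)\ne0$ are within $O(1)$ of one another. Consequently, the tokens at a given site can be listed by a bounded search, and this list is explicit. Let $N(x)$ be its length.

For every pair $(x,y)$ with $a(x,y)\ne0$, send the amount $a(x,y)$ along the staircase from $\kappa(y)$ to $x$. These paths have bounded length, so their sum $w'$ is an explicit, bounded, $n$-periodic integer flow. By Lemma~\ref{lem:plan},
$$ \dv w'=\sum_{x,y}a(x,y)\big(\one_{\kappa(y)}-\one_x\big)=N-(1+\dv w). $$
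Thus $W=w+w'$ is an explicit $n$-periodic integer flow with
\begin{equation}\label{eq:W}
\dv W=N-1,\qquad |W|\le C_1,
\end{equation}
where $C_1$ depends only on $m$ and $K$.

\emph{Exchange between blocks.} Fix a power of two $L\ge2mC_1$. If $n<L$, the identity permutation satisfies the theorem with $C\ge L$. We may therefore assume that $L$ divides $n$. Partition $\Z^m$ into the blocks $Lc+\{0,\dots,L-1\}^m$, $c\in\Z^m$.

The net flow of $W$ across a side of a block is an integer of absolute value at most $C_1L^{m-1}$. For a block $Q$, let $\mathrm{out}(Q)$ be the total over the sides with net outflow, and let $\mathrm{in}(Q)$ be the total over the sides with net inflow. Then $\mathrm{in}(Q)\le2mC_1L^{m-1}\le L^m$. By \eqref{eq:W}, the number of tokens in $Q$ is
$$ L^m+\mathrm{out}(Q)-\mathrm{in}(Q)\ge\mathrm{out}(Q). $$
Each block can therefore pass to every neighbor as many of its initial tokens as the net outflow across the common side prescribes. It serves its neighbors in a fixed order of directions and gives away its tokens in lexicographic order.

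After this simultaneous exchange, every block holds exactly $L^m$ tokens. Match them with the sites of the block in lexicographic order, and let $\tilde\sigma(x)$ be the token matched with $x$. Then $\tilde\sigma$ is a bijection of $\Z^m$. Every step commutes with translations by $n\Z^m$, so $\tilde\sigma$ descends to a permutation $\sigma_n$ of $\Z_n^m$.

\emph{Proof of (i) and (ii).} If $y=\tilde\sigma(x)$, then $|x-\kappa(y)|\le2L$ and $|y-Y(\kappa(y))|\le C$. Hence $|y-n\tilde T(x/n)|=O(1)$, which is (i). To compute $\tilde\sigma(x)$, we need only the initial tokens of the block of $x$ and of its $2m$ neighbors, and the values of $W$ on the sides of these blocks. These are $O(1)$ explicit quantities, which proves (ii).

\emph{Proof of (iii).} By (i), $\sigma_n^{-1}(y)/n$ is within $O(1/n)$ of $T^{-1}(y/n)$. Once the latter is known to accuracy $O(1/n)$, it suffices to evaluate $\sigma_n$ at $O(1)$ candidates.

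If it is not supplied, we find $\xi^*=\tilde T^{-1}(y/n)$ by successive refinement. Suppose that we know a point of $2^{-k}\Z^m$ within $C_02^{-k}$ of $\xi^*$, where $2^k<n$. For $k=0$ the origin serves if $C_0$ is large. Probe the $O(1)$ points of $2^{-k-1}\Z^m$ within $(C_0+1)2^{-k}$ of the known point, and keep the one whose value is closest to $y/n$. One of the probed points is within $2^{-k-1}$ of $\xi^*$. The point kept therefore has its image within $(\Lambda+C)2^{-k-1}$ of $y/n$, and so lies within $\Lambda(\Lambda+C)2^{-k-1}$ of $\xi^*$. With $C_0\ge\Lambda(\Lambda+C)$, this step can be repeated until $2^k=n$.
\end{proof}

\section{Nonexistence of local rules}\label{sec:nolocal}

The obstruction is that the flux of a permutation is an integer, whereas the flux of a map can be divided into arbitrarily small parts.

\begin{proof}[Proof of Theorem~\ref{thm:nolocal}]
Choose smooth functions $\psi_1,\psi_2\ge0$ on the circle, each of integral one, supported in $[0,1/8]$ and $[1/2,5/8]$ respectively. For $a,b\ge0$ with $a+b\le a_0$, consider the shear
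$$ T_{a,b}(\xi)=\xi+\big(a\psi_1(\xi_2)+b\psi_2(\xi_2)\big)e_1. $$
Two such shears with $a+b=a'+b'$ can be glued together. Choose a smooth function $\chi$ on the circle that equals $0$ for $|\xi_1|\le1/5$ and $1$ for $|\xi_1-1/2|\le1/5$. The function
$$ \gamma(\xi_2)=\int_0^{\xi_2}\big((a'-a)\psi_1+(b'-b)\psi_2\big) $$
is periodic, and the vector field
$$ \big(a\psi_1(\xi_2)+b\psi_2(\xi_2)+\chi(\xi_1)\gamma'(\xi_2),\ -\chi'(\xi_1)\gamma(\xi_2),\ 0,\dots,0\big) $$
is divergence-free. Fix $a_0>0$ so small that all these fields have speed at most $1/100$ and have time-one maps in $\mathcal N$. The time-one map agrees with $T_{a,b}$ for $|\xi_1|\le0.18$ and with $T_{a',b'}$ for $|\xi_1-1/2|\le0.18$.

Put $c=\min\{a_0/4,1/100\}$. Take $n_0\ge32$ so large that $n^{-1}\sum_{t=0}^{n-1}\psi_1(t/n)\ge1/2$ for $n\ge n_0$. Suppose that a local rule has error less than $c$. For each map $T$ above, $\sigma_T(x)-x$ then has a unique representative $D_T(x)\in\Z^m$ with $|D_T(x)|\le n/50$.

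For $t\in\Z_n$, let $\Phi_t(T)$ be the signed number of $x\in\Z_n^m$ whose first coordinate crosses $t-1/2$ under the displacement $D_T(x)$. As many points arrive in the layer $x_1=t$ as start from it, since $\sigma_T$ is a bijection. Hence $\Phi_t(T)$ is an integer $\Phi(T)$ independent of $t$, and
\begin{equation}\label{eq:flux}
n\,\Phi(T)=\sum_xD_T(x)_1 .
\end{equation}
Write $\Phi(a,b)=\Phi(T_{a,b})$. Only points with $|x_1/n|\le0.08$ contribute to $\Phi_0$, so by locality $\Phi_0(T)$ depends only on the restriction of $T$ to $|\xi_1|\le0.18$. The corresponding statement holds for $\Phi_{n/2}$. Applying both to the glued map gives
\begin{equation}\label{eq:glue}
\Phi(a,b)=\Phi(a',b')\qquad\text{whenever }a+b=a'+b'.
\end{equation}

No ball of radius $1/10$ meets both of the strips in which the shears act. By locality,
$$ D_{T_{a,b}}+D_{T_{0,0}}=D_{T_{a,0}}+D_{T_{0,b}}. $$
Together with \eqref{eq:flux} and \eqref{eq:glue}, this shows that $\Gamma(a)=\Phi(a,0)-\Phi(0,0)$ satisfies $\Gamma(a+b)=\Gamma(a)+\Gamma(b)$. Thus the integer $\Gamma(a_0)=k\,\Gamma(a_0/k)$ is divisible by every $k\ge1$, and so it is zero. On the other hand, \eqref{eq:flux} and the assumed accuracy give
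$$ n\,\Gamma(a_0)>\sum_x\big(na_0\psi_1(x_2/n)-2cn\big)\ge n^{m+1}(a_0/2-2c)\ge0, $$
which is a contradiction.
\end{proof}

\section{Spectral convergence}\label{sec:spectral}

The permutations of Theorem~\ref{thm:main} give a quantitative form of the weak spectral convergence established in \cite{GMCM}. For a Lipschitz observable $g$, let $g_n$ take the value $g(x/n)$ on $p_x$. With $c_l$ as in \eqref{eq:proj}, put
\begin{equation}\label{eq:truncation}
\tau(k)=\sum_{|l|>k}|c_l|,\qquad g_{n,k}(x)=\sum_{|l|\le k}c_l\,g\big(\sigma_n^l(x)/n\big).
\end{equation}

\begin{proposition}\label{prop:spectral}
For $T\in\mathcal{T}_K$ and every $k\ge0$,
\begin{align*}
\|\Proj_{n,\varphi}g_n-g_{n,k}\|_\infty&\le\tau(k)\|g\|_\infty,\\
\|\Proj_\varphi g-g_{n,k}\|_\infty&\le\tau(k)\|g\|_\infty+C\|c\|_1\Lip(g)\,\Lambda^k/n.
\end{align*}
In particular, $\Proj_{n,\varphi}g_n\to\Proj_\varphi g$ uniformly as $n\to\infty$.
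\end{proposition}

\begin{proof}
Let $\xi\in p_x$ and $e_l=d(T^l\xi,\sigma_n^l(x)/n)$. Then $e_0\le1/n$. By Theorem~\ref{thm:main}(i), $\sigma_n^{\pm1}$ is within $C/n$ of $T^{\pm1}$, so that $e_{l\pm1}\le\Lambda e_l+C/n$. Since $\Lambda\ge2$, it follows that $e_l\le C\Lambda^{|l|}/n$. This bounds the terms of \eqref{eq:proj} with $|l|\le k$. The remaining terms of either series sum to at most $\tau(k)\|g\|_\infty$. For the last claim, let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\part{Applications: Exactly reversible computation without a stored grid}

\section{Details of the numerical method}\label{sec:method}

The method of \cite{GMCM} constructs the permutation and then transforms the observable along its cycles. Both steps run over the whole grid. We replace them by computations at individual cells.

\subsection{Step 1: Evaluating the periodic approximation}

\begin{AlgDef}\label{alg:sigma}
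After the reduction of Section~\ref{sec:reduction}, the value $\sigma_n(x)$ is obtained as follows.
\begin{enumerate}[1.]
\item On the edges within a fixed distance of $x$, compute $f=f'-\lambda$ by Lemmas~\ref{lem:cancel} and~\ref{lem:refine}.
\item From $f$ and the nearby probes, compute $w$, the plan $a$ and the flow $W$.
\item Carry out the exchange for the block of $x$, and return the token matched with $x$.
\end{enumerate}
\end{AlgDef}

\paragraph{\emph{Complexity of Algorithm~\ref{alg:sigma}}}
The algorithm uses $O(1)$ probes and $O(\log n)$ arithmetic operations. With schoolbook arithmetic, this amounts to $O(\log^3n)$ bit operations besides the probes. When a stream function is known, the formula of Section~\ref{sec:example} can replace the first step.

\subsection{Step 2: Computing spectral projections and densities}
As in \cite{GMCM}, we smooth the spectrum at a resolution $0<\alpha\le1$. Let $\varphi_\alpha(t)=\alpha^{-1}\varphi_1(t/\alpha)$, where $\varphi_1$ is a fixed smooth bump of integral one supported in $[-1,1]$. The smoothed projector onto an interval $D$ is $\Proj_\varphi$ with $\varphi=\varphi_\alpha*\chi_D$. The smoothed spectral density is
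$$ \rho_\alpha(\theta;g)=\int_{\T^m}(\Proj_\varphi g)\,\bar g,\qquad \varphi=\varphi_\alpha(\theta-\cdot). $$
For both test functions, three integrations by parts give $|c_l|\le C(1+\alpha|l|)^{-3}$. Hence $\|c\|_1\le C/\alpha$ and $\tau(k)\le C\alpha^{-3}k^{-2}$. In this subsection the constants may also depend on $\varphi_1$.

\begin{AlgDef}\label{alg:spectral}
Let $\|g\|_\infty\le1$, $\Lip(g)\le1$ and $0<\epsilon<1$.
\begin{enumerate}[1.]
\item Choose $k=\lceil C\alpha^{-3/2}\epsilon^{-1/2}\rceil$ and the least $n\ge C\Lambda^k/(\alpha\epsilon)$.
\item For the projection at a cell $x$, iterate $\sigma_n$ and $\sigma_n^{-1}$ from $x$ and accumulate the sum $g_{n,k}(x)$ in \eqref{eq:truncation}.
\item For the density, average $g_{n,k}(x)\,\overline{g(x/n)}$ over $\lceil C\alpha^{-2}\epsilon^{-2}\rceil$ independent uniform cells.
\end{enumerate}
\end{AlgDef}

\begin{corollary}
For a suitable $C$, step 2 returns both $\Proj_\varphi g$ and $\Proj_{n,\varphi}g_n$ on the cell $x$ to within $\epsilon$. Step 3 returns $\rho_\alpha(\theta;g)$ to within $\epsilon$ with probability at least $0.99$.
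\end{corollary}

\begin{proof}
By Proposition~\ref{prop:spectral}, the choices in step 1 make both errors at most $\epsilon/4$. The mean in step 3 then differs from $\rho_\alpha(\theta;g)$ by at most $\epsilon/4+\|c\|_1/n\le\epsilon/2$. The samples are bounded by $\|c\|_1\le C/\alpha$, so Chebyshev's inequality completes the proof.
\end{proof}

\paragraph{\emph{Complexity of Algorithm~\ref{alg:spectral}}}
Since $\log n=O(k)$, each cell costs $O(k^2)$ probes and arithmetic operations on $O(k)$-bit numbers, besides $2k+1$ values of $g$ and of the coefficients $c_l$. The total cost is polynomial in $1/\alpha$ and $1/\epsilon$. A matching on the same grid would take time exponential in $k$.

\begin{remark}
Polynomial cost for $\Proj_\varphi g$ alone can also be reached by following true orbits in high precision. What Theorem~\ref{thm:main} adds is that the computed values belong to the spectral calculus of a single, exactly unitary permutation operator.
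\end{remark}

\section{Canonical examples}\label{sec:examples}

\subsection{Divergence-free flows}
The integrators of \cite{LV,RT} are reversible bit for bit because the vector field splits into shears. No such splitting is needed in the following result.

\begin{corollary}
Let $F$ be a smooth divergence-free vector field on $\T^m$, with flow $T^h$, and let $p\ge1$ be an integer. For all sufficiently small steps $h=2^{-t}$, and with $n=h^{-(p+1)}$, there is a permutation $\sigma$ of $\Z_n^m$ such that
$$ d\big(\sigma(x)/n,\,T^h(x/n)\big)\le Ch^{p+1}. $$
Each value of $\sigma$ and of $\sigma^{-1}$ is computed from at most $C$ evaluations of $F$ to $O(\log n)$ bits. Here the constants depend on $F$ and $p$, but not on $h$.
\end{corollary}

\begin{proof}
The maps $T^h$ with $0<h\le1$ lie in one class $\mathcal{T}_K$. One step of an explicit Runge--Kutta method of order $5(p+1)$ has error $O(h^{5p+6})$, which is below $n^{-5}/2$ for small $h$. Carried out with $O(\log n)$ bits, this step provides a table for $T^h$. With $-h$ in place of $h$, it supplies the inverse map. Now apply Theorem~\ref{thm:main}.
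\end{proof}

\subsection{Reversible circuits}
A circuit acts \emph{in place} if it replaces its input by its output and returns all auxiliary bits to zero.

\begin{corollary}
Suppose that a table for $T\in\mathcal{T}_K$ is computed by a Boolean circuit of size $t$. Then $\sigma_n$ is computed in place by a circuit of $O(t\log n)+(\log n)^{O(1)}$ NOT, CNOT and Toffoli gates.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, both $\sigma_n$ and $\sigma_n^{-1}$ have Boolean circuits of this size. Bennett's method \cite{Bennett} of computing, copying and uncomputing turns them into reversible circuits, with clean auxiliary bits, for
$$ (x,y)\mapsto(x,\,y\oplus\sigma_n(x)),\qquad (x,y)\mapsto(x\oplus\sigma_n^{-1}(y),\,y). $$
Their composition takes $(x,0)$ to $(0,\sigma_n(x))$, and it remains to swap the two registers.
\end{proof}

Run in reverse as a quantum circuit, this implements the discretized Koopman operator $\K_n$ exactly on $m\log_2n$ qubits, together with auxiliary qubits that are returned to zero.

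\section{Conclusions \& future work}\label{sec:conclusions}

We have shown that every volume-preserving $C^5$ diffeomorphism of the torus can be rounded to a permutation of a dyadic grid, with optimal accuracy and with a bounded number of evaluations per point. Lax's theorem thereby becomes usable one point at a time, on grids far too large to be stored. We have also shown that this cannot be achieved by inspecting the map only near the point in question.

The result is asymptotic, and we have not implemented it. The constants in our proof are very large: the factor $B^m$ in Lemma~\ref{lem:cancel} is already $2^{30}$ in the plane. It would be useful to reduce them and to determine how they must grow with the dimension. We also do not know the least smoothness for which Theorem~\ref{thm:main} holds. In particular, it is open whether a polylogarithmic number of probes suffices for bi-Lipschitz maps. Finally, our construction uses the smoothness of the invariant measure, and it does not address the singular measures on attractors about which \cite{GMCM} also asks.

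\begin{thebibliography}{99}

\bibitem{Balsara} D.~S. Balsara, \emph{Divergence-free adaptive mesh refinement for magnetohydrodynamics}, J. Comput. Phys. \textbf{174} (2001), 614--648.

\bibitem{Bennett} C.~H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{BC} N. Boull\'e and M.~J. Colbrook, \emph{Multiplicative dynamic mode decomposition}, SIAM J. Appl. Dyn. Syst. \textbf{24} (2025).

\bibitem{CKL} L. Chen, R. Kyng, Y.~P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva, \emph{Maximum flow and minimum-cost flow in almost-linear time}, Proc. 63rd IEEE FOCS, 2022.

\bibitem{Colbrook} M.~J. Colbrook, \emph{The mpEDMD algorithm for data-driven computations of measure-preserving dynamical systems}, SIAM J. Numer. Anal. \textbf{61} (2023), 1585--1608.

\bibitem{CT} M.~J. Colbrook and A. Townsend, \emph{Rigorous data-driven computation of spectral properties of Koopman operators for dynamical systems}, Comm. Pure Appl. Math. \textbf{77} (2024), 221--283.

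\bibitem{DKP} P. Diamond, P. Kloeden, and A. Pokrovskii, \emph{Numerical modeling of toroidal dynamical systems with invariant Lebesgue measure}, Complex Systems \textbf{7} (1993), no.~6.

\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, \emph{Discrete differential calculus: graphs, topologies, and gauge theory}, J. Math. Phys. \textbf{35} (1994), 6703--6735.

\bibitem{ET} D.~J.~D. Earn and S. Tremaine, \emph{Exact numerical studies of Hamiltonian maps: iterating without roundoff error}, Physica D \textbf{56} (1992), 1--22.

\bibitem{GMCM} N. Govindarajan, R. Mohr, S. Chandrasekaran, and I. Mezi\'c, \emph{On the approximation of Koopman spectra for measure preserving transformations}, arXiv:1803.03920 (2018).

\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts, and R.~F. Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. \textbf{310} (2012), 419--454.

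\bibitem{Guiheneuf} P.-A. Guih\'eneuf, \emph{Spatial discretizations of generic dynamical systems}, arXiv:1603.06480 (2016).

\bibitem{Halmos} P.~R. Halmos, \emph{Approximation theories for measure preserving transformations}, Trans. Amer. Math. Soc. \textbf{55} (1944), 1--18.

\bibitem{KS} A.~B. Katok and A.~M. Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys \textbf{22} (1967), no.~5, 77--102.

\bibitem{KM} P.~E. Kloeden and J. Mustard, \emph{Constructing permutations that approximate Lebesgue measure preserving dynamical systems under spatial discretization}, Internat. J. Bifur. Chaos \textbf{7} (1997), 401--406.

\bibitem{KPM} M. Korda, M. Putinar, and I. Mezi\'c, \emph{Data-driven spectral analysis of the Koopman operator}, Appl. Comput. Harmon. Anal. \textbf{48} (2020), 599--629.

\bibitem{Lax} P.~D. Lax, \emph{Approximation of measure preserving transformations}, Comm. Pure Appl. Math. \textbf{24} (1971), 133--135.

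\bibitem{LV} D. Levesque and L. Verlet, \emph{Molecular dynamics and time reversibility}, J. Stat. Phys. \textbf{72} (1993), 519--537.

\bibitem{MU} A.~S. Marks and S.~T. Unger, \emph{Borel circle squaring}, Ann. of Math. (2) \textbf{186} (2017), 581--605.

\bibitem{McL} R.~I. McLachlan, \emph{Area preservation in computational fluid dynamics}, Phys. Lett. A \textbf{264} (1999), 36--44.

\bibitem{Rannou} F. Rannou, \emph{Numerical study of discrete plane area-preserving mappings}, Astron. Astrophys. \textbf{31} (1974), 289--301.

\bibitem{RT} H. Rein and D. Tamayo, \emph{JANUS: a bit-wise reversible integrator for $N$-body dynamics}, Mon. Not. R. Astron. Soc. \textbf{473} (2018), 3351--3357.

\bibitem{RTVX} R. Rubinfeld, G. Tamir, S. Vardi, and N. Xie, \emph{Fast local computation algorithms}, Proc. Innovations in Computer Science, 2011.

\bibitem{Scovel} C. Scovel, \emph{On symplectic lattice maps}, Phys. Lett. A \textbf{159} (1991), 396--400.

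\bibitem{Thompson} C.~D. Thompson, \emph{Area-time complexity for VLSI}, Proc. 11th ACM STOC, 1979.

\bibitem{iVPF} S. Zhang, C. Zhang, N. Kang, and Z. Li, \emph{iVPF: numerical invertible volume preserving flow for efficient lossless compression}, arXiv:2103.16211 (2021).

\end{thebibliography}

\end{document}
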